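\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{times}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{recall}[subsubsection]{Recall}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}

\newcommand{\SH}{\mathbf{SH}}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\GQ}{\mathbf{GQ}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\GGL}{\mathbf{GGL}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aff}{\mathbb{A}}
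\newcommand{\pur}{\mathfrak{p}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{Hermitian $G$-theory in motivic homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Grothendieck-Witt theory of coherent sheaves, taken with respect to a dualizing complex, is represented by a motivic spectrum, and that the exceptional inverse image of these spectra is computed by Grothendieck duality. We then determine the Borel-Moore theory of hermitian $K$-theory, with its proper and lci functorialities, over every noetherian base of finite dimension. The base need not be regular, and $2$ need not be invertible.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsubsection{}
In \cite{Jin}, Jin represented the $K$-theory of coherent sheaves by a motivic spectrum $\GGL_X$, and proved that $f^!\GGL_X\simeq\GGL_Y$ when $f:Y\to X$ is separated of finite type. Over a regular base $S$ he deduced an isomorphism
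\begin{equation}
\label{eq:jin}
\KGL^{BM}_{n,m}(X/S)\simeq G_{n-2m}(X)
\end{equation}
which respects proper push-forwards and lci pull-backs. These results have since led to a duality theorem for $\KGL$-modules (\cite{DHW}) and to a motivic construction of the filtration of $G$-theory by higher Chow groups (\cite{Tay}). The purpose of this paper is to extend~\eqref{eq:jin} in two directions at once: we replace $\KGL$ by the finer hermitian $K$-theory spectrum $\KQ$, in all characteristics, and we remove the regularity of the base.

\subsubsection{}
Let $X$ be a noetherian scheme with a dualizing complex $\omega$. The \emph{hermitian $G$-theory} $GW(X,\omega)$ is the Grothendieck-Witt spectrum of the bounded coherent complexes on $X$, equipped with homotopy symmetric $\omega$-valued forms. The closest earlier work is the following.

\begin{recall}[Known results]
\leavevmode
\begin{enumerate}
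\item (coherent theories) When $2$ is invertible, Gille proved homotopy invariance and d\'evissage for coherent Witt groups (\cite{Gil1}, \cite{Gil2}), Calm\`es and Hornbostel constructed their push-forwards (\cite{CH}), and Schlichting studied the spectra $GW(X,\omega)$ (\cite[\S9]{Sch}).
\item (representability) The spectrum $\KQ$ is due to Hornbostel when $2$ is invertible (\cite{Hor}), and to Calm\`es, Harpaz and Nardin in general (\cite{CHN}). The latter authors prove d\'evissage, homotopy invariance and absolute purity for regular schemes.
\item (push-forwards) When $2$ is invertible, motivic push-forwards in $\KQ$ are related to coherent duality in the computations of Euler characteristics and Euler numbers by Levine and Raksit (\cite{LR}) and by Bachmann and Wickelgren (\cite{BW}).
\end{enumerate}
\end{recall}

\subsubsection{}
In Section~\ref{sec:rep} we construct a spectrum which represents hermitian $G$-theory. It is not oriented, and Thom twists act on it by changing the dualizing complex. For a vector bundle $N$ of rank $r$, put $\lambda(N)=\det(N)^{-1}[r]$.

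\begin{theorem}[see Corollary~\ref{cor:rep} and Definition~\ref{def:thom}]
\label{thm:A}
For a noetherian scheme $X$ with a dualizing complex $\omega$ there is a spectrum $\GQ_X(\omega)\in\SH(X)$ such that, for $U$ smooth over $X$ and $N$ a vector bundle on $X$,
\[
[\Sigma^\infty U_+[n],\GQ_X(\omega)]\simeq GW_n(U,\omega|_U),
\qquad
\Sigma^N\GQ_X(\omega)\simeq\GQ_X(\omega\otimes\lambda(N)).
\]
\end{theorem}

\subsubsection{}
In Section~\ref{sec:contra} we compare the functor $f^!$ of motivic homotopy theory with the functor $f^!$ of Grothendieck duality.

\begin{theorem}[see Proposition~\ref{prop:shriek}]
\label{thm:B}
Every separated morphism of finite type $f:Y\to X$ induces an isomorphism $\GQ_Y(f^!\omega)\simeq f^!\GQ_X(\omega)$, compatibly with composition.
\end{theorem}

\subsubsection{}
Over a singular base $S$, coherent complexes must be replaced by relatively perfect ones, as in the bivariant $K$-theory of Fulton and MacPherson (\cite{FM}). These have a duality given by the relative dualizing complex $\omega_{X/S}$, whether or not $S$ has a dualizing complex. Let $GW^{\cdh}(X/S,-)$ be the value at $S$ of the cdh sheaf associated with $T\mapsto GW(\Perf(X_T/T),-)$, where $X_T$ is the derived base change. After treating Gysin morphisms in Section~\ref{sec:lci}, we obtain our main result in Section~\ref{sec:BM}.

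\begin{theorem}[see Corollary~\ref{cor:BM} and Proposition~\ref{prop:sharp}]
\label{thm:C}
Let $S$ be a noetherian scheme of finite dimension and $X$ a separated $S$-scheme of finite type. There are isomorphisms
\[
\KQ^{BM}_{n,m}(X/S)\simeq GW^{\cdh}_{n-2m}(X/S,\omega_{X/S}[-m]).
\]
If $S$ is regular, they take the form
\[
\KQ^{BM}_{n,m}(X/S)\simeq GW_{n-2m}(X,\omega_{X/S}[-m]).
\]
They extend to all Thom twists. Under them, proper push-forward is the direct image of forms, and lci Gysin morphisms are the inverse image of forms. The sheafification can be omitted for all $X$ and $m$ if and only if $S$ is regular.
\end{theorem}

\subsubsection{}
Theorem~\ref{thm:C} implies~\eqref{eq:jin}, since $G$-theory is an extension of two consecutive shifts of hermitian $G$-theory. In fact our constructions apply to $K$-theory, Grothendieck-Witt theory and $L$-theory simultaneously. We do not discuss bivariant products.

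The gluing of proper morphisms with open immersions follows \cite{Jin}, and the use of the diagonal goes back to Verdier (\cite{Ver}). D\'evissage is reduced to a single point as in \cite{Gil2} and \cite{CHN}, where we use the sublagrangian reduction of \cite{QSS}. To reach singular bases we have to prove d\'evissage for derived schemes over valuation rings as well. The idea of testing a comparison on valuation rings is taken from Kelly and Morrow's proof (\cite{KM}) that $KH$ is the cdh sheafification of $K$-theory (\cite{KST}).

\subsubsection*{\bf Notations and Conventions}
\begin{enumerate}
\item Schemes are noetherian of finite dimension, except for those over valuation rings in Section~\ref{sec:rep}. We write $Sch_S$ for the separated $S$-schemes of finite type and $Sm_S$ for the smooth ones among them. An \emph{lci} morphism is a regular closed immersion followed by a smooth separated morphism of finite type. For the six functors on $\SH$ we refer to \cite{CD}.
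\item $D(X)$ is the $\infty$-category of quasi-coherent complexes, $D^b(X)$ is the subcategory of bounded almost perfect complexes, and a subscript indicates supports. All functors are derived. Grading is homological, so \emph{bounded above} means $\pi_n=0$ for $n\gg0$. We write $\map$ for mapping spectra.
\item A \emph{twist} is an ordered sum $v=\pm N_1\pm\dots\pm N_k$ of vector bundles. The Thom suspension $\Sigma^v$ and the invertible complex $\lambda(v)$ are defined multiplicatively. For an lci morphism $g=p\circ i$ we put $\tau_g=i^*T_p-N_i$, where $T_p$ and $N_i$ are the tangent and normal bundles.
\end{enumerate}

\section{Representability of hermitian $G$-theory}
\label{sec:rep}
In this section we define hermitian $G$-theory and its relative version. We prove localization and homotopy invariance for both, and deduce that they are representable.

\subsection{Construction of the model}

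\begin{recall}
\label{rec:poinc}
A Poincar\'e $\infty$-category $(\cC,Q)$ in the sense of \cite{CDH1} has a connective $K$-theory spectrum $K$, a Grothendieck-Witt spectrum $GW$ and an $L$-theory spectrum $L$. The first two properties below are in \cite{CDH2}, and the third is in \cite[\S1.3]{CDH3}.
\begin{enumerate}
\item \label{it:fund} The three functors preserve filtered colimits, and $L(\cC,Q[1])\simeq L(\cC,Q)[1]$. There are natural fiber sequences
\[
K_{hC_2}\to GW\to L,\qquad GW(\cC,Q[-1])\to K(\cC)\to GW(\cC,Q).
\]
\item \label{it:PV} Let $q:(\cC,Q)\to(\cC',Q')$ be a Poincar\'e functor. Assume that $q$ is a Verdier quotient and that $Q'$ is the left Kan extension of $Q$ along $q^{op}$. Then the three functors send $(\ker q,Q)\to(\cC,Q)\to(\cC',Q')$ to a fiber sequence.
\item \label{it:heart} Assume that $Q$ is \emph{symmetric}, that is $Q(G)=\map(G,\DD G)^{hC_2}$ where $\DD$ is the duality. Assume that $\cC$ has a bounded $t$-structure whose two halves are exchanged by $\DD$. Then $L_{2k+1}=0$, and $L_{2k}$ is canonically the Witt group of $(-1)^k$-symmetric forms in the heart.
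\end{enumerate}
From now on $F$ stands for any one of $K$, $GW$ and $L$.
\end{recall}

\begin{recall}
\label{rec:dual}
We use Grothendieck duality for bounded above complexes (\cite{Lip}, and \cite[\S6.4]{SAG} for derived schemes). For $p$ proper, the right adjoint $p^!$ of $p_*$ commutes with derived base change of finite Tor-dimension. For a regular closed immersion $i$ we have $i^!\simeq i^*(-)\otimes\lambda(N_i)^{-1}$, compatibly with Tor-independent base change. In general $f^!$ is defined through a compactification. For $f:Y\to X$ smooth, with projections $q_1,q_2:Y\times_XY\to Y$ and diagonal $\delta$, we use Verdier's isomorphism
\begin{equation}
\label{eq:verdier}
f^!G\otimes\lambda(T_f)^{-1}\simeq\delta^!q_1^*f^!G\simeq\delta^!q_2^!f^*G\simeq f^*G,
\end{equation}
where $N_\delta$ is identified with $\delta^*T_{q_2}=T_f$. This fixes all signs.
\end{recall}

\subsubsection{}
\label{forms}
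A complex $\omega\in D(X)$ defines a quadratic functor
\[
Q_\omega(G)=\map(G\otimes G,\omega)^{hC_2}.
\]
An exact lax symmetric monoidal functor $\Phi$, together with a map $\Phi\omega\to\omega'$, induces a transformation $Q_\omega\to Q_{\omega'}\circ\Phi$. This construction is coherently functorial, because $Q_\omega$ involves only the binary operations of the underlying $\infty$-operad. We use three instances of it:
\begin{enumerate}
\item an inverse image $g^*$, with a map $g^*\omega\to\omega'$, usually the identity;
\item a proper direct image $p_*$, with the counit $p_*p^!\omega\to\omega$;
\item the functor $-\boxtimes\mathcal K:D(X)\to D(\Aff^1_X)$, with the map $\omega\boxtimes\theta$. Here $\mathcal K$ is the algebra $\mathbb Z[t]/(t)$, and $\theta:\mathcal K\to\mathbb Z[t][1]$ is the boundary map of its Koszul resolution.
\end{enumerate}
Along derived Cartesian squares, direct images commute with inverse images as lax monoidal functors. This holds coherently in any diagram of base changes, since the direct images form a relative right adjoint (\cite[\S7.3.2]{HA}). The third instance commutes with the other two because $D(\Aff^1_X)=D(X)\otimes_{D(\mathbb Z)}D(\mathbb Z[t])$.

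\begin{definition}
\label{def:adm}
A pair $(X,\omega)$ is \emph{admissible} in either of the following cases:
\begin{enumerate}
\item[(a)] $X$ is a noetherian scheme and $\omega$ is a dualizing complex.
\item[(b)] $X$ is a quasi-compact separated derived scheme over a valuation ring $V$ of finite rank. Zariski locally on $X$, there is a closed immersion $i:X\to M$, almost of finite presentation, with $M$ smooth over $V$ and $\omega\simeq i^!\cO_M[n]$ for some $n$.
\end{enumerate}
We write $\DD=\underline{Hom}(-,\omega)$.
\end{definition}

\begin{lemma}
\label{lem:adm}
Let $(X,\omega)$ be admissible.
\begin{enumerate}
\item The underlying space of $X$ is noetherian, and $D^b(X)$ has a bounded $t$-structure whose heart is the category of coherent sheaves.
\item The functor $\DD$ is a duality on $D^b(X)$, of finite amplitude.
\item For each $x\in X$ there is an integer $d$ with the following property: if the stalk at $x$ of a coherent sheaf $N$ is supported at the closed point, then $(\DD N)_x$ is concentrated in degree $-d$.
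\end{enumerate}
\end{lemma}

\proof
Case (a) is classical (\cite[V]{Har}). In case (b) the space is noetherian because it has finitely many fibers over $V$. The other claims are local. The functor $i_*$ is $t$-exact and conservative, detects almost perfect complexes and commutes with the dualities. So we may take $X=M$ and $\omega=\cO_M$. Finitely presented $V$-algebras are coherent (\cite[Theorem 7.3.3]{Gla}), which gives (1).

Let $R=\cO_{M,x}$. After localizing $V$, the point $x$ lies over the maximal ideal $\mathfrak m$. Lift a regular system of parameters of $R/\mathfrak mR$ to $y_1,\dots,y_e\in R$. By the fiberwise flatness criterion, this is a regular sequence with $V$-flat quotient. If $\mathfrak m\neq0$, append a non-zero element of $\mathfrak m$ to it. Let $d$ be the length of the resulting regular sequence.

The residue field of $R$ is $R/(y)\otimes^L_VV/\mathfrak m$, and $\mathfrak m$ is flat over $V$. So the residue field has flat dimension at most $d$. The minimal free resolution of a finitely presented $R$-module therefore has length at most $d$. This proves (2), with $D^b(M)=\Perf(M)$. A module $N$ as in (3) is killed by powers of the elements of our regular sequence, so $Ext^j_R(N,R)$ also vanishes for $j<d$.
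\endproof

\begin{definition}
For an admissible pair $(X,\omega)$ and a closed subset $Y\subset X$ we put
\[
F(X,\omega)=F(D^b(X),Q_\omega),\qquad F_Y(X,\omega)=F(D^b_Y(X),Q_\omega).
\]
\end{definition}

\subsection{Localization and homotopy invariance}

\begin{lemma}
\label{lem:verdier}
Let $(X,\omega)$ be admissible, $Y\subset X$ a closed subset and $j:U\to X$ an open immersion. There is a fiber sequence
\[
F_{Y-U}(X,\omega)\to F_Y(X,\omega)\to F_{Y\cap U}(U,j^*\omega).
\]
\end{lemma}

\proof
We check the hypotheses of Recall~\ref{rec:poinc}~\eqref{it:PV}. A quasi-coherent complex with support in a closed subset is a filtered colimit of perfect complexes with the same support condition (\cite{TT}, \cite[\S9.6]{SAG}). If it is bounded, truncation exhibits it as a filtered colimit of uniformly bounded objects of $D^b(X)$ with that support.

Let $G\in D^b_Y(X)$, and apply this to the fiber of $G\to j_*j^*G$. We obtain $j_*j^*G=\colim G_\alpha$, where the $G_\alpha$ are uniformly bounded and the fiber of $G\to G_\alpha$ lies in $D^b_{Y-U}(X)$. Every $H\in D^b_Y(X)$ is almost perfect, so
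\begin{equation}
\label{eq:ind}
\colim_\alpha\map(H,G_\alpha)\simeq\map(j^*H,j^*G).
\end{equation}
In particular the ind-object $(G_\alpha)$ is right orthogonal to $D^b_{Y-U}(X)$. The left side of~\eqref{eq:ind} therefore computes maps in the Verdier quotient, and the quotient embeds fully faithfully in $D^b_{Y\cap U}(U)$.

Its image is stable under cones and truncations. Let $N$ be a coherent sheaf on $U$ supported on $Y\cap U$. Writing $j_*N$ as a colimit as above shows that $N$ is a summand of a sheaf in the image. So $N$ is a homotopy sheaf of the cone of an idempotent, and lies in the image. Hence the embedding is an equivalence.

By duality, the pro-object $(\DD G_\alpha)$ corepresents $\map(j^*\DD G,j^*-)$. The value of the left Kan extension of $Q_\omega$ at $j^*\DD G$ is thus
\[
\colim_\alpha Q_\omega(\DD G_\alpha)=\colim_\alpha\map(\DD G_\alpha,G_\alpha)^{hC_2}.
\]
Since $\DD$ has finite amplitude, these mapping spectra are uniformly bounded above. So the colimit commutes with homotopy fixed points. Letting the two indices vary independently and using~\eqref{eq:ind}, we obtain $\map(j^*\DD G,j^*G)^{hC_2}=Q_{j^*\omega}(j^*\DD G)$.
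\endproof

\begin{proposition}
\label{prop:loc}
Let $(X,\omega)$ be admissible and $i:Z\to X$ a closed immersion, almost of finite presentation, with open complement $j:U\to X$. In case (a), assume that $Z$ is an ordinary scheme. Then there is a fiber sequence
\[
F(Z,i^!\omega)\xrightarrow{i_*}F(X,\omega)\xrightarrow{j^*}F(U,j^*\omega).
\]
\end{proposition}

\proof
The pair $(Z,i^!\omega)$ is admissible. By Lemma~\ref{lem:verdier} we must show that $F(Z,i^!\omega)\to F_Z(X,\omega)$ is invertible. For $F=K$ this follows from the theorem of the heart (\cite{Bar}) and Quillen's d\'evissage (\cite[\S5]{Qui}). By Recall~\ref{rec:poinc}~\eqref{it:fund} it remains to treat $F=L$.

We show by noetherian induction on the closed subset $Y\subset Z$ that $L_Y(Z,i^!\omega)\to L_Y(X,\omega)$ is invertible. Let $x$ be a generic point of $Y$. By Lemma~\ref{lem:verdier} and induction, the cofiber does not change if $X$ is replaced by an open neighborhood $W$ of $x$. We may therefore pass to the functor
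\[
\colim_W D^b_{Y\cap W}(Z\cap W)\to\colim_W D^b_{Y\cap W}(W).
\]
Both Poincar\'e structures are symmetric, since for fixed $G$ the spectra $\map(G|_W,\DD G|_W)$ are uniformly bounded above. After shifting $\omega$, Lemma~\ref{lem:adm}~(3) shows that Recall~\ref{rec:poinc}~\eqref{it:heart} applies to both sides. Let $\mathcal B\subset\mathcal A$ be the two hearts. Then $\mathcal B$ consists of the objects killed by the ideal $I$ of $Z$. This ideal is finitely generated, and each object of $\mathcal A$ is killed by a power of it. We have to show that $\mathcal B$ and $\mathcal A$ have the same Witt groups.

Let $N$ be a non-degenerate form in $\mathcal A$ with $I^mN=0$ and $m\geq2$. The orthogonal of $J=I^{m-1}N$ is the largest subobject killed by $I^{m-1}$, and it contains $J$. So $N$ is Witt equivalent to $J^\perp/J$, which is killed by $I^{m-1}$. Induction on $m$ proves surjectivity.

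Now let $N$ be a form in $\mathcal B$ which is Witt trivial in $\mathcal A$. There is a form $H$ with a Lagrangian $J$ such that $N\oplus H$ has a Lagrangian $\Lambda$. In $N\oplus H$ the modular law gives
\[
\big((\Lambda\cap J^\perp)+J\big)^\perp=(\Lambda+J)\cap J^\perp=(\Lambda\cap J^\perp)+J.
\]
Hence $N=J^\perp/J$ has a Lagrangian. It lies in $\mathcal B$, being a subobject of $N$. This proves injectivity.
\endproof

\begin{proposition}
\label{prop:htp}
For $(X,\omega)$ admissible, the inverse image $F(X,\omega)\to F(\Aff^1_X,\omega|_{\Aff^1_X})$ is invertible.
\end{proposition}

\proof
Let $p:\mathbb P^1_X\to X$ be the projection. Since $(p^*\omega)(-2)\simeq p^!\omega[-1]$, the functor $q(G)=p_*(G(-1))$ is a Poincar\'e functor from $Q_{p^*\omega}$ to $Q_{\omega[-1]}$. By Beilinson's decomposition, it has the fully faithful left adjoint $l(H)=(p^*H)(1)$, and $p^*$ identifies its kernel with $(D^b(X),Q_\omega)$. Left Kan extension along $q^{op}$ is composition with $l$, and
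\[
Q_{p^*\omega}(lH)=\map(H\otimes H,\omega\otimes p_*\cO(-2))^{hC_2}=Q_{\omega[-1]}(H).
\]
So Recall~\ref{rec:poinc}~\eqref{it:PV} gives a fiber sequence
\begin{equation}
\label{eq:P1}
F(X,\omega)\xrightarrow{p^*}F(\mathbb P^1_X,p^*\omega)\xrightarrow{q}F(X,\omega[-1]).
\end{equation}
Let $s$ be the section at infinity. Then $q\circ s_*$ is an equivalence of categories with duality, hence of symmetric Poincar\'e categories. It follows that $p^*$ identifies $F(X,\omega)$ with the cofiber of $s_*$. We conclude by Proposition~\ref{prop:loc}.
\endproof

\subsection{The relative theory}

\subsubsection{}
Fix a scheme $S$. For $X,T\in Sch_S$, let $X_T$ be the derived fiber product. Let $\Perf(X_T/T)$ be the category of almost perfect complexes on $X_T$ of finite Tor-amplitude over $T$. If $i:X\to M$ is a closed immersion with $M$ smooth over $S$, these are the complexes $G$ such that $i_{T*}G$ is perfect. They are preserved by base change in $T$, by proper direct images, and by inverse images along locally lci morphisms.

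\subsubsection{}
\label{families}
A \emph{family} on $X$ is a section, with bounded above terms, of the coCartesian fibration classified by $T\mapsto D(X_T)$. Thus it is a coherent system of complexes $\omega_T$ and maps $\omega_T|_{X_{T'}}\to\omega_{T'}$, which need not be invertible. Inverse images of finite Tor-dimension act termwise on families. So do $p_*$ and $p^!$ for $p$ proper (\cite[\S7.3.2]{HA}). The isomorphisms of Recall~\ref{rec:dual} are given by natural maps, so they hold for families, and compactifications define $f^!$ as usual.

For $f:X\to S$ put $\omega_{X/S}=f^!\cO=(f_T^!\cO_T)_T$. A family is \emph{dualizing} if, Zariski locally on $X$, it is a shift of $\omega_{X/S}$. Dualizing families are preserved by $g^!$, by $g^*$ for $g$ locally lci, and by tensoring with invertible complexes on $X$.

Locally a dualizing family has the form $(i_T^!\cO_{M_T}[n])_T$, and then $i_{T*}\DD G=(i_{T*}G)^\vee[n]$. Hence $\DD$ is a duality on $\Perf(X_T/T)$ which commutes with base change. In other words, $T\mapsto(\Perf(X_T/T),Q_{\omega_T})$ is a presheaf of Poincar\'e categories.

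\begin{definition}
For a dualizing family $\omega$ on $X$, let $F^{\cdh}(X/S,\omega)$ be the value at $S$ of the cdh sheafification of the presheaf $T\mapsto F(\Perf(X_T/T),Q_{\omega_T})$ on $Sch_S$.
\end{definition}

\subsubsection{}
\label{stalks}
The \emph{stalk} of a presheaf at a valuation ring $V$ over $S$ is the colimit of its values over all factorizations $\Spec V\to T\to S$. The cdh topos of $S$ is hypercomplete (\cite[Theorem B]{EHIK}), and henselian valuation rings form a conservative family of points (\cite{GK}). Every valuation ring over $S$ is a filtered union of valuation rings over $S$ of finite rank: intersect it with the subfields which are finitely generated over the relevant residue field of $S$ (see \cite[\S2.3]{EHIK}). Consequently a map of presheaves of spectra becomes invertible after sheafification if it is invertible on stalks at all valuation rings of finite rank.

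\begin{lemma}
\label{lem:stalk}
Let $\omega$ be a dualizing family on $X$, and $V$ a valuation ring over $S$ of finite rank. Put $\omega_V=\colim_T\omega_T|_{X_V}$. Then $(X_V,\omega_V)$ is admissible, and the stalk at $V$ of the presheaf $(\Perf(X_T/T),Q_{\omega_T})$ is $(D^b(X_V),Q_{\omega_V})$. For a closed immersion $i$ we have $(i^!\omega)_V=i_V^!\omega_V$.
\end{lemma}

\proof
We may assume that $S$ and the schemes $T$ are affine. For a closed immersion $i$, the complex $i_*\cO$ is almost perfect. So $i^!$ commutes with filtered colimits which are uniformly bounded above. This proves the last assertion, and admissibility follows from the local form of $\omega$.

Let $G,H\in\Perf(X_{T_0}/T_0)$. The complexes $H\otimes_{\cO_{T_0}}\cO_T$ are uniformly bounded and $G$ is almost perfect. Hence the spectra $\map(G_T,H_T)$ are uniformly bounded above, with colimit $\map(G_V,H_V)$. So the stalk embeds fully faithfully in $D^b(X_V)$. Taking $H=\DD G$ and passing to homotopy fixed points shows that the quadratic functors agree.

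It remains to prove essential surjectivity. Both sides satisfy Zariski descent in $X$, so we may assume $X=\Spec A$, where $A$ is a quotient of a polynomial $\cO(S)$-algebra $P$. By the proof of Lemma~\ref{lem:adm}, an object of $D^b(X_V)$ is a perfect $P_V$-module $E$ with a map of associative $P$-algebras $A\to\tau_{\geq0}End_{P_V}(E)$. The module $E$ descends to some $P_T$. The target is then the filtered colimit of the algebras $\tau_{\geq0}End_{P_T}(E_T)$, which are $m$-truncated for a single $m$. The space of algebra maps from $A$ to an $m$-truncated algebra $B$ is a finite limit of spaces of $P$-linear maps $A^{\otimes k}\to B$ (\cite[\S4.1.6]{HA}). Each $A^{\otimes k}$ is almost perfect over $P$, so our algebra map descends as well.
\endproof

\subsection{Representability in motivic homotopy categories}

\subsubsection{}
\label{settings}
From now on we treat two settings together.
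\begin{itemize}
\item In the \emph{absolute setting}, a dualizing object on $X$ is a dualizing complex, and $\sF(X,\omega)=F(X,\omega)$.
\item In the \emph{relative setting} over $S$, all schemes lie in $Sch_S$, a dualizing object is a dualizing family, and $\sF(X,\omega)=F^{\cdh}(X/S,\omega)$.
\end{itemize}
Proper direct images and locally lci inverse images commute with the dualities. By~\ref{forms} they induce maps $p_*:\sF(Y,p^!\omega)\to\sF(X,\omega)$ and $g^*:\sF(X,\omega)\to\sF(Y,g^*\omega)$.

\begin{definition}
Let $\omega$ be a dualizing object on $X$. We define $\bF_X(\omega)$ as the $\Aff^1/\mathbb G_m$-prespectrum on $Sm_X$ whose $n$-th term is $U\mapsto\sF(U,\omega[n])$, and whose bonding maps
\begin{equation}
\label{eq:bond}
\sF(U,\omega[n])\to\operatorname{fib}\big(\sF(\Aff^1_U,\omega[n+1])\to\sF(\mathbb G_{m,U},\omega[n+1])\big)
\end{equation}
are induced by $-\boxtimes\mathcal K$. Here $\omega$ also denotes its inverse images. For $F=GW$ we write $\GQ_X(\omega)$.
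\end{definition}

\begin{corollary}
\label{cor:rep}
In both settings, $\sF$ satisfies the conclusions of Propositions~\ref{prop:loc} and~\ref{prop:htp}, and $\bF_X(\omega)$ is a motivic $\Omega$-spectrum. In particular $\map(\Sigma^\infty U_+,\bF_X(\omega))\simeq\sF(U,\omega|_U)$ for $U\in Sm_X$.
\end{corollary}

\proof
In the relative setting, localization and homotopy invariance are checked on stalks by~\ref{stalks}. By Lemma~\ref{lem:stalk} they become case (b) of the two propositions.

The theory $\sF$ vanishes on the empty scheme. The two open immersions of a distinguished Nisnevich square have the same reduced complement, so localization shows that $\sF$ sends the square to a Cartesian one. Finally, $-\boxtimes\mathcal K$ is the direct image by the zero section $s$, and $\theta$ identifies $\omega[n]$ with $s^!\omega[n+1]$. So~\eqref{eq:bond} is invertible, again by localization.
\endproof

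\begin{recall}
\label{rec:KQ}
For a quasi-compact quasi-separated scheme $S$, consider the prespectrum with terms $U\mapsto GW(\Perf(U),Q_{\cO[n]})$ and bonding maps as in~\eqref{eq:bond}. The spectrum $\KQ_S$ of \cite[\S8]{CHN} is the $\Omega$-spectrum obtained from it in two steps.\footnote{The bonding maps can equally be described through the projective line formula~\eqref{eq:P1}, since direct image by a section splits $q$.} One replaces $GW$ by its Karoubi-localizing version, which changes nothing on schemes without negative $K$-groups. Then one applies the $\Aff^1$-singular construction to each term. The result is stable under arbitrary base change. With $K$ in place of $GW$ one obtains $\KGL_S$ (\cite{Cis}).
\end{recall}

\begin{proposition}
\label{prop:base}
We have $\GQ_S(\cO)\simeq\KQ_S$ in the relative setting over any $S$, and in the absolute setting if $S$ is regular. For $F=K$ the same holds with $\KGL_S$.
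\end{proposition}

\proof
Let $W$ be a regular scheme, or a smooth scheme over a valuation ring of finite rank. Then $\Perf(W)=D^b(W)$, and the same holds for smooth $W$-schemes. By the proof of Lemma~\ref{lem:verdier}, restriction to open subsets of such schemes is surjective on $K_0$. Bass's definition then shows that their negative $K$-groups vanish. Together with Proposition~\ref{prop:htp}, this shows that neither step of Recall~\ref{rec:KQ} changes the value at $W$. The absolute case follows.

In the relative case, consider for $U\in Sm_S$ and $T\in Sch_S$ the natural maps
\[
GW(\Perf(U_T),Q_{\cO[n]})\to\map_{\SH(T)}(\Sigma^\infty U_{T+},\KQ_T(n)[2n]).
\]
They commute with the bonding maps. Since $\KQ$ is stable under base change, the target is a cdh sheaf in $T$ (\cite[Proposition 3.7]{Cis}), and its stalk at $V$ is the corresponding spectrum over $V$ (\cite[Proposition C.12]{Hoy}). By Lemma~\ref{lem:stalk} and the first paragraph, the map is invertible on stalks. We sheafify and evaluate at $T=S$. The proof for $K$ is identical.
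\endproof

\section{Functorial properties of the hermitian $G$-theory spectrum}
\label{sec:func}
In this section we compute the exceptional inverse images of the spectra $\bF_X(\omega)$ and identify their Gysin morphisms. The arguments are the same in the two settings of~\ref{settings}.

\subsection{Contravariant functoriality}
\label{sec:contra}

\subsubsection{}
For $\Omega$-spectra, direct images and smooth inverse images are computed term by term. Let $g:Y\to X$ be locally lci and $p:Y\to X$ be proper. Applying~\ref{forms} to their base changes to all $U\in Sm_X$, we get maps $\bF_X(\omega)\to g_*\bF_Y(g^*\omega)$ and $\phi_p:p_*\bF_Y(p^!\omega)\to\bF_X(\omega)$. We denote their adjoints by
\[
\chi_g:g^*\bF_X(\omega)\to\bF_Y(g^*\omega),\qquad
\psi_p:\bF_Y(p^!\omega)\to p^!\bF_X(\omega).
\]
The map $\chi_g$ is invertible when $g$ is smooth.

\begin{lemma}
\label{lem:comp}
The maps $\chi$ and $\psi$ are compatible with composition. Consider a Tor-independent Cartesian square
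\[
\xymatrix@=16pt{
Y' \ar[r]^-{g'} \ar[d]_-{p'} & Y \ar[d]^-{p}\\
X' \ar[r]^-{g} & X
}
\]
with $p$ proper and $g$ locally lci, and let $Ex:g'^*p^!\to p'^!g^*$ be the exchange map. Then
\begin{equation}
\label{eq:bc}
\psi_{p'}\circ\chi_{g'}=p'^!(\chi_g)\circ Ex\circ g'^*(\psi_p).
\end{equation}
\end{lemma}

\proof
The first claim follows from the functoriality in~\ref{forms}. The isomorphism $g^*p_*\simeq p'_*g'^*$ of lax monoidal functors is compatible with the counits, by the definition of the isomorphism $g'^*p^!\omega\simeq p'^!g^*\omega$. So the two maps $p_*\bF_Y(p^!\omega)\to g_*\bF_{X'}(g^*\omega)$ obtained by going around the square agree. Equation~\eqref{eq:bc} is the adjoint form of this equality.
\endproof

\begin{lemma}
\label{lem:proper}
The map $\psi_p$ is invertible for every proper morphism $p:Y\to X$.
\end{lemma}

\proof
First let $p$ be a closed immersion, with open complement $j$. By Corollary~\ref{cor:rep} the cofiber of $\phi_p$ is $j_*j^*\bF_X(\omega)$. It is killed by $p^!$, so $\psi_p$ is invertible.

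Next let $p$ be smooth, and use the notation of~\eqref{eq:verdier}. Since $q_2\delta=1$, we have $\delta^!(\psi_{q_2})\circ\psi_\delta=1$. So $\delta^!(\psi_{q_2})$ is invertible by the first case. Equation~\eqref{eq:bc} identifies $\psi_{q_2}$ with $q_1^*(\psi_p)$. The functor $\delta^!q_1^*\simeq\Sigma^{-T_p}$ is an equivalence, so $\psi_p$ is invertible.

In general,~\eqref{eq:bc} allows us to assume that $X$ is affine. Let $W\subset Y$ be an affine open subset, and choose a closed immersion $W\to\Aff^n_X$. Let $Y'$ be the schematic closure of $W$ in $Y\times_X\mathbb P^n_X$, with projections $a:Y'\to Y$ and $b:Y'\to\mathbb P^n_X$. Then $a^{-1}(W)=W=b^{-1}(\Aff^n_X)$. By~\eqref{eq:bc} and the first case, $\psi_a$ and $\psi_b$ are invertible on $W$. The morphism $pa$ is the composite of $b$ with $\mathbb P^n_X\to X$, so $\psi_{pa}$ is invertible on $W$ by the second case. Since $\psi_{pa}=a^!(\psi_p)\circ\psi_a$, the map $\psi_p$ is invertible on $W$. Such subsets $W$ cover $Y$.
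\endproof

\begin{proposition}
\label{prop:shriek}
There is a unique system of isomorphisms
\[
\psi_f:\bF_Y(f^!\omega)\simeq f^!\bF_X(\omega),
\]
for $f:Y\to X$ separated of finite type, which is compatible with composition, extends the maps above for proper morphisms, and equals $\chi_j^{-1}$ for open immersions $j$. It satisfies~\eqref{eq:bc} for smooth $g$.
\end{proposition}

\proof
Choose a compactification $f=pj$ and put $\psi_f=j^*(\psi_p)\circ\chi_j^{-1}$. This is invertible by Lemma~\ref{lem:proper}. We use Deligne's gluing argument, as in \cite[\S3.1]{Jin}. It reduces independence of the choice, and compatibility with composition, to one statement: if $pk=jq$ with $p,q$ proper and $j,k$ open immersions, then the two factorizations give the same map.

For a Cartesian square this is~\eqref{eq:bc}. A general square differs from a Cartesian one by an open and closed immersion $c$. Applying~\eqref{eq:bc} to the base change of $c$ along itself gives $\psi_c=\chi_c^{-1}$, as required. The last assertion holds for proper morphisms and for open immersions, hence for their composites.
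\endproof

\subsection{On the lci functoriality}
\label{sec:lci}

\begin{recall}
\label{rec:DJK}
An lci morphism $g$ has a purity transformation $\pur_g:\Sigma^{\tau_g}g^*\to g^!$ in $\SH$, given by multiplication with its fundamental class (\cite[Theorem 3.3.2 and \S4.3]{DJK}). It is invertible for $g$ smooth, and compatible with composition and with Tor-independent base change. We use the same letter for the corresponding map $g^*\to\Sigma^{-\tau_g}g^!$.
\end{recall}

\begin{definition}
\label{def:thom}
Let $\pi:N\to X$ be a vector bundle with zero section $s$. The \emph{Thom isomorphism} $t_N$ is the composite
\[
\Sigma^{-N}\bF_X(\omega)\xrightarrow{\pur_s}s^!\pi^*\bF_X(\omega)\xrightarrow{\chi_\pi}s^!\bF_N(\pi^*\omega)\xrightarrow{\psi_s^{-1}}\bF_X(\omega\otimes\lambda(N)^{-1}).
\]
The first map is invertible because $\pi$ is smooth and $\pi s=1$. We put $t_{-N}=(\Sigma^Nt_N)^{-1}$. For a twist $v$ we compose these maps, starting from the last summand, to get
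\[
t_v:\Sigma^{-v}\bF_X(\omega)\simeq\bF_X(\omega\otimes\lambda(v)^{-1}).
\]
\end{definition}

\begin{lemma}
\label{lem:thom}
Thom isomorphisms commute with the maps $\chi_g$ and $\phi_p$.
\end{lemma}

\proof
The zero section of $N$ is Tor-independent of the morphism $g^*N\to N$, and likewise of $p^*N\to N$. So its fundamental class pulls back to the class of the new zero section. The same is true of the identification $s^!\cO\simeq\lambda(N)^{-1}$. Hence the first map in Definition~\ref{def:thom} commutes with inverse images and, by the projection formula, with proper direct images. The other two maps commute with $\chi_g$ and $\phi_p$ by Lemma~\ref{lem:comp}.
\endproof

\begin{proposition}
\label{prop:gysin}
Let $g:Y\to X$ be a regular closed immersion or a smooth morphism. Then $\chi_g$ is equal to the composite
\[
a_g:g^*\bF_X(\omega)\xrightarrow{\pur_g}\Sigma^{-\tau_g}g^!\bF_X(\omega)\xrightarrow{\psi_g^{-1}}\Sigma^{-\tau_g}\bF_Y(g^!\omega)\xrightarrow{t_{\tau_g}}\bF_Y(g^*\omega).
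\]
\end{proposition}

\proof
First let $g=i$ be a regular closed immersion with normal bundle $\pi:N\to Y$. Let $i'$ be its Tor-independent base change along a locally lci morphism $h$, and let $h_Y$ be the induced morphism to $Y$. By Recall~\ref{rec:DJK}, Lemma~\ref{lem:comp} and Lemma~\ref{lem:thom},
\begin{equation}
\label{eq:abc}
a_{i'}\circ i'^*(\chi_h)=\chi_{h_Y}\circ h_Y^*(a_i).
\end{equation}
For the zero section $s$ of $N$, Definition~\ref{def:thom} says that $a_s\circ s^*(\chi_\pi)=1$.

Let $\rho:\mathcal D\to X$ be the deformation space to the normal cone. Locally it is cut out in $X\times\Aff^{1+c}$ by the regular sequence $(ty_k-f_k)_k$, where $f_1,\dots,f_c$ are equations of $Y$. So $\rho$ is locally lci. The immersion $\tilde\imath:\Aff^1_Y\to\mathcal D$ is regular, with normal bundle $\Aff^1\times N$. It is Tor-independent of the fibers of $\mathcal D$ at $t=1$ and $t=0$, where it restricts to $i$ and $s$. On these fibers $\rho$ restricts to $1_X$ and $i\pi$. Let $r:\Aff^1_Y\to Y$ be the projection, and consider
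\[
b=\chi_r^{-1}\circ a_{\tilde\imath}\circ\tilde\imath^*(\chi_\rho):r^*i^*\bF_X(\omega)\to r^*\bF_Y(i^*\omega).
\]
By~\eqref{eq:abc}, its restrictions to $t=1$ and $t=0$ are
\[
b_1=a_i,\qquad b_0=a_s\circ s^*(\chi_{i\pi})=a_s\circ s^*(\chi_\pi)\circ\chi_i=\chi_i.
\]
Since $r^*$ is fully faithful, $b_0=b_1$.

Now let $g$ be smooth, with $q_1,q_2,\delta$ as in~\eqref{eq:verdier}. By Recall~\ref{rec:DJK}, applied to the base change $q_2$ of $g$ and to the composite $q_2\delta=1$, the inverse of $\pur_g$ is
\[
\Sigma^{-T_g}g^!\xrightarrow{\pur_\delta}\delta^!q_1^*g^!\xrightarrow{Ex}\delta^!q_2^!g^*=g^*.
\]
The first case gives $a_\delta=\chi_\delta$, and $\chi_\delta\circ\delta^*(\chi_{q_1})=1$. Using $\psi_\delta^{-1}=\delta^!(\psi_{q_2})$ and then~\eqref{eq:bc}, we find
\begin{align*}
t_{T_g}&=\psi_\delta^{-1}\circ\delta^!(\chi_{q_1})\circ\pur_\delta
=\delta^!(\psi_{q_2}\circ\chi_{q_1})\circ\pur_\delta\\
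&=\chi_g\circ\delta^!(Ex\circ q_1^*\psi_g)\circ\pur_\delta
=\chi_g\circ\pur_g^{-1}\circ\Sigma^{-T_g}\psi_g.
\end{align*}
This is the equality $a_g=\chi_g$.
\endproof

\subsection{Hermitian $G$-theory as a Borel-Moore theory}
\label{sec:BM}

\begin{recall}
For $f:X\to S$ in $Sch_S$ and a twist $v$ on $X$, the Borel-Moore theory of $\KQ$ is
\[
\KQ^{BM}(X/S,v)=\map_{\SH(X)}(\mathbb S_X,\Sigma^{-v}f^!\KQ_S)
\]
(\cite[\S2.2]{DJK}). The group $\KQ^{BM}_{n,m}(X/S)$ is its $\pi_{n-2m}$ when $v$ is the trivial twist of rank $m$. For $p:Y\to X$ proper and $g:Y\to X$ lci, the counit $p_*p^!\to1$ and the transformation $\pur_g$ induce maps
\begin{align*}
p_*&:\KQ^{BM}(Y/S,p^*v)\to\KQ^{BM}(X/S,v),\\
g^!&:\KQ^{BM}(X/S,v)\to\KQ^{BM}(Y/S,g^*v+\tau_g).
\end{align*}
\end{recall}

\begin{corollary}
\label{cor:BM}
For every scheme $S$, every $X\in Sch_S$ and every twist $v$ there is an isomorphism
\[
\KQ^{BM}(X/S,v)\simeq GW^{\cdh}(X/S,\omega_{X/S}\otimes\lambda(v)^{-1}).
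\]
If $S$ is regular, there is an isomorphism
\[
\KQ^{BM}(X/S,v)\simeq GW(X,f^!\cO_S\otimes\lambda(v)^{-1}).
\]
In both cases $p_*$ corresponds to the direct image of forms, and $g^!$ corresponds to the inverse image of forms.
\end{corollary}

\proof
Propositions~\ref{prop:base} and~\ref{prop:shriek} give $f^!\KQ_S\simeq\GQ_X(f^!\cO)$, in the relative and the absolute setting respectively. We apply $t_v$ and Corollary~\ref{cor:rep}.

Since $\psi$ is compatible with composition, the counit $p_*p^!f^!\KQ_S\to f^!\KQ_S$ becomes $\phi_p$. This map induces the direct image of forms, and it commutes with $t_v$ by Lemma~\ref{lem:thom}.

Gysin morphisms and inverse images both respect composition. So we may assume that $g$ is smooth or a regular closed immersion. By Proposition~\ref{prop:gysin} the Gysin morphism is then induced by $\chi_g$. This map induces the inverse image of forms, and it also commutes with $t_v$.
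\endproof

\begin{proposition}
\label{prop:sharp}
A scheme $S$ is regular if and only if the sheafification map
\[
GW(\Perf(X/S),Q_{f^!\cO_S[m]})\to GW^{\cdh}(X/S,\omega_{X/S}[m])
\]
is invertible for all $f:X\to S$ in $Sch_S$ and all integers $m$.
\end{proposition}

\proof
Let $S$ be regular. Then $\Perf(X/S)=D^b(X)$, and sheafification gives a map from the absolute spectrum $\GQ_X(f^!\cO)$ to the relative one. This map commutes with $\chi$ and $\psi$, so it is the image under $f^!$ of the map for $X=S$. The latter is invertible by Proposition~\ref{prop:base}. Thom isomorphisms give the claim for all $m$.

Conversely, assume that the maps are invertible. By the second fiber sequence in Recall~\ref{rec:poinc}~\eqref{it:fund}, the maps $K(\Perf(X/S))\to K^{\cdh}(X/S,\omega_{X/S})$ are invertible too. Suppose that $x\in S$ is a singular point, with reduced closure $Z$. Take $X=Z\cap U$ and pass to the colimit over the open neighborhoods $U$ of $x$.

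The stalk at $x$ of an object of $\Perf(X/S)$ is a sum of shifts of the residue field, and is perfect over $\cO_{S,x}$. So it vanishes, and the colimit of the sources is zero. By localization and Proposition~\ref{prop:base}, the colimit of the targets is the homotopy $K$-theory of $\cO_{S,x}$ with support in $x$. Its $\pi_0$ maps to the corresponding $G_0$-group $\mathbb Z$. The Koszul complex of a system of parameters goes to its multiplicity, which is positive. This is a contradiction.
\endproof

\begin{remark}
Let $S$ be regular and $f:X\to S$ be lci. By Corollary~\ref{cor:BM}, the fundamental class of $f$ in $\pi_0\KQ^{BM}(X/S,\tau_f)\simeq GW_0(X,\cO_X)$ is the unit form on $\cO_X$.

Suppose that $f$ is smooth and proper, and let $s$ be the zero section of $T_f$. By the Gauss-Bonnet formula (\cite[Theorem 4.6.1]{DJK}), the motivic Euler characteristic of $X/S$ is obtained from the fundamental class by applying $f_*s^!s_*$. Its image in $GW_0(S,\cO_S)$ is therefore the class of the Hodge complex
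\[
f_*s^*s_*\cO_X\simeq\bigoplus_jRf_*\Omega^j_{X/S}[j],
\]
with the form given by multiplication and the trace maps. Thus the formula of \cite{LR} and \cite{BW} holds without inverting $2$.
\end{remark}

\end{document}
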